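\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Propagator of the two-state process with L\'evy walk and Brownian motion on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle that alternates between ballistic flights and Brownian motion, with power-law sojourn times of exponents $\alpha_+$ and $\alpha_-$, shows strong anomalous diffusion. Its probability density function (PDF) has been described by separate scaling forms, which diverge at the ballistic front, may diverge at the origin, and miss the decay beyond the front. For $\alpha_-<\min(\alpha_+,1)$ and $\alpha_+<2$, we prove an explicit formula whose relative error tends to zero uniformly on the whole line. One expression covers the infinite density, a boundary layer at the front, and an exponential regime produced by two long sojourns. The PDF becomes Gaussian near twice the distance of the front. The results outside the front hold for all positive exponents. We deduce the asymptotics of every absolute moment of order $q>-1$, including the critical cases, and of moments whose order grows with time. For $\alpha_+<\min(1,2\alpha_-)$ the full spectrum of exponents has three linear branches.
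\end{abstract}

\maketitle

\section{Introduction}

Diffusion is called strongly anomalous when $\langle|x(t)|^q\rangle\propto t^{q\nu(q)}$ with a nonconstant $\nu(q)$ \cite{Castiglione}. No single scaling form then describes the PDF. In the superdiffusive L\'evy walk, low moments come from a L\'evy law in the center and high moments from a non-normalizable infinite density \cite{Rebenshtok}. The latter is explained by the single big jump principle \cite{Vezzani}.

Wang, Chen, and Deng studied a model of intermittent search in which flights alternate with Brownian motion \cite{WCDaging,WCD}. For $\alpha_-<\min(\alpha_+,1)$, their formal analysis in Fourier-Laplace space gives a stretched L\'evy or Gaussian center, an infinite density in the ballistic region, and a bilinear spectrum for $q>0$ \cite{WCD}. These forms leave several regions undescribed. The infinite density diverges at the front $|x|=v_0t$ and vanishes outside it, although a Brownian particle can cross the front. The stretched L\'evy density is infinite at the origin if $\alpha_+\le1$. The moments at the kink of the spectrum are not determined.

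Other work treats related models. Strong anomalous diffusion is also found when a continuous-time random walk replaces the Brownian phase \cite{Liu,Bera}. Weak limits are known for L\'evy walks with rests \cite{Teuerle}, and tail probabilities for certain coupled random sums \cite{Cristadoro}. Wang, H\"oll, and Barkai resolved the front of the pure ballistic L\'evy walk by a renewal density in the comoving frame \cite{WHB}, an idea that we also use. Affine pieces of rate functions, caused by a macroscopic sojourn, are known for run-and-tumble particles and switching diffusions \cite{Mori,Gueneau}. To our knowledge, none of these works gives the PDF of the present process at or beyond the front, or a uniform approximation inside it.

Here we obtain the PDF on the whole line with vanishing relative error, and we prove the result. We work in real space with three clocks: the times spent flying right, flying left, and diffusing. The auxiliary estimates are of classical big-jump type \cite{Nagaev,Doney,DDS}.

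The model is defined in Sec.~\ref{model}. Section~\ref{prop} gives an exact representation of the propagator and states the main theorem, which is proved in Secs.~\ref{tail} and \ref{center}. Section~\ref{comp} describes how the regimes join, Sec.~\ref{mom} treats the moments, and Sec.~\ref{sum} summarizes. Three auxiliary lemmas are proved in the appendices.

\section{Model}\label{model}

The particle starts at the origin, in state $\pm$ with probability $p_\pm^0$, and then alternates between the two states. A sojourn in state $+$ is one flight with velocity $v_0$ or $-v_0$, each with probability $1/2$. A sojourn in state $-$ is Brownian motion with diffusivity $D>0$. All durations, directions, and Brownian paths are independent. We measure length in units of $D/v_0$ and time in units of $D/v_0^2$, so that $v_0=D=1$.

Write $\alpha=\alpha_+$ and $\gamma=\alpha_-$. The sojourn densities $\psi_\pm$ are assumed bounded, with
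\begin{equation}
\psi_+(t)\sim\alpha c_+t^{-1-\alpha},\qquad \psi_-(t)\sim\gamma c_-t^{-1-\gamma}.
\end{equation}
Their survival functions are $\Psi_\pm$ and their Laplace transforms are $\hat\psi_\pm$. Unless stated otherwise,
\begin{equation}\label{range}
0<\gamma<\min(\alpha,1),\qquad \alpha<2,\qquad \eta:=[\min(\alpha,1)-\gamma]/20 .
\end{equation}
This is the range of Ref.~\cite{WCD} together with $\alpha=1$. We set
\begin{equation}
a=c_-\Gamma(1-\gamma),\qquad K=\frac{\pi c_+}{2a\Gamma(\alpha)\sin(\pi\alpha/2)},\qquad \lambda=\frac{c_+}{a\Gamma(1+\gamma)},\qquad g_r(x)=\frac{e^{-x^2/4r}}{\sqrt{4\pi r}} .
\end{equation}
The symbol $\sim$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants. A quantity is $O(t^{-\infty})$ if it is smaller than every power of $t$. The constants $c,C>0$ may change from line to line.

\section{Propagator of two-state process}\label{prop}

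\subsection{Exact representation}

Let $A$, $B$, and $T$ be the times spent up to $t$ flying right, flying left, and diffusing. Let $N$ be the number of completed flights. Given these variables, $x(t)$ is Gaussian with mean $A-B$ and variance $2T$. The event $T=0$ produces atoms of mass $p_+^0\Psi_+(t)/2$ at $x=\pm t$. The rest of the law has the even density
\begin{equation}\label{exact}
p(x,t)=\langle g_T(x-A+B);\,T>0\rangle .
\end{equation}
Define
\[
y=|x|-t,\qquad u=t-|y| .
\]
For $x\ge0$, the relation $A+B+T=t$ gives
\begin{equation}\label{tilt}
g_T(x-A+B)=g_T(y+2B+T)=e^{-y}e^{-2B}g_T(y+2B-T).
\end{equation}

Among the first $n$ flights, let $J_n$ go right, and let $A_n$ and $B_n$ be the total right and left durations. Put $S_n=A_n+B_n$ and $Y_n=A_n-B_n$. Given $J_n=j$, the variables $A_n$ and $B_n$ are independent, with densities $\psi_+^{*j}$ and $\psi_+^{*(n-j)}$. For the Brownian clock, let $f_n=\psi_-^{*n}$, $\pi_0=\Psi_-$, $\pi_n=f_n*\Psi_-$, and
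\begin{equation}
w_n=p_-^0\pi_n+p_+^0\one_{n\ge1}\pi_{n-1},\qquad v_n=p_-^0f_{n+1}+p_+^0\one_{n\ge1}f_n .
\end{equation}
These functions vanish for negative arguments. They satisfy $\sum_nw_n(r)=1$ and $\int v_n\le1$.

At time $t$ the particle is diffusing, flying right, or flying left. Accordingly $p=p_{\rm d}+p_{\rm r}+p_{\rm l}$, where
\begin{equation}\label{three}
\begin{split}
p_{\rm d}&=\sum_{n\ge0}\E\big[w_n(t-S_n)\,g_{t-S_n}(x-Y_n)\big],\\
p_{\rm r,l}&=\frac12\sum_{n\ge0}\int_0^\infty ds\,\Psi_+(s)\,\E\big[v_n(t-S_n-s)\,g_{t-S_n-s}(x-Y_n\mp s)\big].
\end{split}
\end{equation}
Here $n=N$, and the age $s$ of the unfinished flight is part of $A$ or $B$. The contribution of an event to $p$ is obtained by inserting its indicator in Eq.~\eqref{exact} or Eq.~\eqref{three}.

\subsection{Uniform asymptotic form}

In the center we use the stretched L\'evy density $\ell_t$ of Ref.~\cite{WCD}. Its Fourier transform is $E_\gamma(-K|k|^\alpha t^\gamma)$, where $E_\gamma$ is the Mittag-Leffler function. In the far tail we use, for $k\ge1$,
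\begin{equation}
\rho(k)=\frac{\hat\psi_+(k^2-k)+\hat\psi_+(k^2+k)}{2},\qquad \Omega(k)=\frac{p_-^0+p_+^0\rho(k)}{1-\rho(k)},\qquad \rho:=\rho(1)<1 .
\end{equation}
Around the front we use
\begin{equation}\label{FH}
F(y)=\frac12\sum_{n\ge0}\int_0^\infty v_n(r)\,\E\, g_r(y+2B_n+r)\,dr,\qquad
H(y)=\begin{cases}\dfrac{|y|^\gamma}{2a\Gamma(1+\gamma)},&y\le0,\\[8pt]\dfrac{e^{-y}\Psi_-(y)}{2(1-\rho)^2},&y>0.\end{cases}
\end{equation}
Summing a geometric series gives, for $0<k<1$,
\begin{equation}\label{Fhat}
\hat F(k):=\int_{-\infty}^\infty e^{ky}F(y)\,dy=\frac{\phi_-(p_-^0+p_+^0\phi_+)}{2(1-\phi_+\phi_-)},\qquad \phi_+=\frac{1+\hat\psi_+(2k)}2,\quad \phi_-=\hat\psi_-(k-k^2).
\end{equation}

\begin{theorem}\label{main}
Assume Eq.~\eqref{range}. With $k=\max(1,|x|/2t)$, define
\begin{equation}\label{P}
P(x,t)=\begin{cases}
(g_t*\ell_t)(x),&|x|\le t^{1-\eta},\\[3pt]
\Psi_+(u)F(y)+\psi_+(u)H(y),&t^{1-\eta}<|x|<2t-t^{1-\eta},\\[3pt]
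\Psi_-(t)\Big[\Omega(k)g_t(x)+\dfrac{e^{-y}\psi_+(u)}{2(1-\rho)^2}\one_{u>\sqrt t}\Big],&|x|\ge2t-t^{1-\eta}.
\end{cases}
\end{equation}
If $p_-^0>0$, then
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{x\in\mathbb R}\left|\frac{p(x,t)}{P(x,t)}-1\right|=0 .
\end{equation}
If $p_-^0=0$, this holds on $|x|\le Rt$ for every fixed $R$. The function $F$ is continuous and positive, with
\begin{equation}\label{Fas}
F(y)\sim\frac{|y|^{\gamma-1}}{2a\Gamma(\gamma)}\quad(y\to-\infty),\qquad
F(y)\sim\frac{p_-^0+\rho p_+^0}{2(1-\rho)^2}\,\psi_-(y)e^{-y}\quad(y\to+\infty).
\end{equation}
The statements for $|x|>t$ and for $y\to+\infty$ hold for all $\alpha,\gamma>0$, with $\eta=1/20$.
\end{theorem}

\subsection{Negligible trajectories}

From now on $x\ge0$. If $0<T\le r<t$, then either the first Brownian sojourn is at most $r$, or an initial flight ends in $[t-r,t]$. Hence $\Pr(0<T\le r)\le Cr$, and $\langle T^{-3/4};T>0\rangle\le C$ for $t\ge2$. Since $g_T\le T^{-1/2}$, H\"older's inequality gives, for any random variables $Z$ and $V\ge0$,
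\begin{equation}\label{holder}
\langle V g_T(Z);\,T>0\rangle\le C\langle V^3\rangle^{1/3}.
\end{equation}
In particular, Eq.~\eqref{tilt} implies $p(x,t)\le Ce^{-y}$.

\begin{lemma}\label{prune}
(a) Uniformly in $x$, each of the following events contributes $o(t^{\gamma-\alpha-1})$ to $p$:
\[
N>t^{\gamma+\eta},\qquad |x-A+B|>\sqrt t\ln t,\qquad \min(A,B)>t^{1-2\eta}.
\]
(b) For all $\alpha,\gamma>0$, each of the following events contributes $e^{-y}O(t^{-\infty})$:
\[
N>\ln^2t,\qquad B>\ln^2t,\qquad |y+2B-T|>\sqrt t\ln t .
\]
\end{lemma}

\begin{proof}
(a) We have $\Pr(N>n)\le[1-\Psi_-(t)]^n$, so Eq.~\eqref{holder} handles the first event. For the second, use $g_T(z)\le g_t(z)$ when $z^2\ge2t$. Both contributions are $O(t^{-\infty})$.

For the third event we may take $n\le t^{\gamma+\eta}$. Put $b=t^{1-2\eta}$. Since $\gamma+\eta<(1-2\eta)\min(\alpha,1)$, Lemma~\ref{big}(b) in Appendix~\ref{appA} applies. Given $J_n$, the densities of $A_n$ and $B_n$ beyond $b$ are at most $Cnb^{-1-\alpha}$. After convolution with $\Psi_+$ they are at most $Cb^{-\alpha}$.

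Change variables from $(A,B)$ to $(A-B,T)$, and integrate the Gaussian over $A-B$. Using $\sum_n\int_0^tw_n=t$ and $\int v_n\le1$, we bound the contribution by
\begin{equation}\label{twolong}
Ct^{2\gamma+2\eta}\big(tb^{-2-2\alpha}+b^{-1-2\alpha}\big)=O(t^{2\gamma-2\alpha-1+14\eta}).
\end{equation}
This suffices because $14\eta<\alpha-\gamma$.

(b) Use the last form in Eq.~\eqref{tilt}. The first two events are handled by Eq.~\eqref{holder}, together with $\langle e^{-2B};N\ge n\rangle\le\E e^{-2B_n}=\rho^n$. The third is handled by the Gaussian bound used in (a).
\end{proof}

The estimates \eqref{Fas} and \eqref{stable}, whose proofs do not use this lemma, show that $P\ge ct^{\gamma-\alpha-1}$ for $0\le x\le t$. They also show that $e^yP\ge ct^{-1-\alpha-\gamma}$ for $-R\le y\le t$, with $R$ fixed. The events in (a) may therefore be dropped in the first range, and those in (b) in the second.

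\section{Scaling analyses in the tail part}\label{tail}

\subsection{Reduction around the front}

Let $u>t^{1-\eta}$, which is the middle case of Eq.~\eqref{P}. To prove uniformity, it suffices to consider sequences $(x,t)$ along which $y$ converges or tends to $\pm\infty$. Write $r$ for the value of $T$. If $y$ is bounded below, we retain
\[
\mathcal G_t^{\rm out}:\quad n\le\ln^2t,\quad B\le\ln^2t,\quad|y+2B-r|\le\sqrt t\ln t .
\]
If $y\to-\infty$, we retain
\[
\mathcal G_t^{\rm in}:\quad n\le t^{\gamma+\eta},\quad B\le t^{1-2\eta},\quad|y+2B+r|\le\sqrt t\ln t .
\]
Here the last condition forces $A>t^{1-2\eta}$, so Lemma~\ref{prune}(a) justifies the restriction on $B$.

On either set, $A=t-B-r\sim u$ uniformly. Lemma~\ref{big}(b) then gives $\psi_+^{*j}(A)\sim j\psi_+(u)$ and $(\psi_+^{*j}*\Psi_+)(A)\sim\Psi_+(u)$. Condition on $(J_n,B_n)$ in Eq.~\eqref{three}, and use $r$ instead of $A$ as the integration variable. The retained contributions satisfy
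\begin{equation}\label{reduce}
p_{\rm r}\sim\Psi_+(u)F^{\mathcal G}(y),\qquad p_{\rm d}\sim\psi_+(u)\tilde H^{\mathcal G}(y),\qquad
p_{\rm l}\le Cn_*\psi_+(u)\int_0^\infty\Psi_+(s)F(y+2s)\,ds .
\end{equation}
Here $n_*$ is the upper bound on $n$, the superscript restricts sums and integrals to the retained set, and
\begin{equation}
\tilde H(y)=\sum_{n\ge1}\int_0^\infty w_n(r)\,\E\big[J_n\,g_r(y+2B_n+r)\big]\,dr .
\end{equation}

\subsection{Boundary layer and two long sojourns}\label{outer}

This subsection holds for all $\alpha,\gamma>0$. We use Eq.~\eqref{tilt} and the Green function
\[
\int_0^\infty g_r(z-r)\,dr=\min(1,e^z).
\]
The $n$th terms of $e^yF$ and $e^y\tilde H$ are at most $C\rho^n$ and $n\rho^n$, respectively. Thus $F$ is continuous and positive, and $F,\tilde H\le Ce^{-y}$.

If $y$ converges, dominated convergence gives $F^{\mathcal G}(y)\sim F(y)$. The terms containing $H$ or $\tilde H$ are then $O(\psi_+(u))$, which is negligible against $\Psi_+(u)F(y)$.

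Now let $y\to+\infty$. For fixed $n$ and $B_n$, the density $r\mapsto g_r(y+2B_n-r)$ concentrates on $r\sim y$, within $\mathcal G_t^{\rm out}$. Its mass on $r<y/2$ is exponentially small in $y$, uniformly in $B_n\ge0$. By Lemma~\ref{big}(b), for $r\sim y$,
\[
v_n(r)\sim(n+p_-^0)\psi_-(y),\qquad w_n(r)\sim\omega_n\Psi_-(y),\qquad \omega_n:=p_-^0+p_+^0\one_{n\ge1}.
\]
Among $n$ terms with sum $r$, one is at least $r/n$. Therefore $f_n(r)\le Cn^{2+\gamma}r^{-1-\gamma}$ and $\pi_n(r)\le C(n+1)^{1+\gamma}r^{-\gamma}$. These polynomial factors are summable against $\rho^n$.

Since $\E[J_ne^{-2B_n}]=n\rho^{n-1}/2$, dominated convergence gives
\begin{equation}
e^yF(y)\sim\frac{\psi_-(y)}2\sum_{n\ge0}(n+p_-^0)\rho^n,\qquad e^y\tilde H(y)\sim\frac{\Psi_-(y)}2\sum_{n\ge1}n\rho^{n-1},
\end{equation}
with or without the restriction to $\mathcal G_t^{\rm out}$. This proves the second relation in Eq.~\eqref{Fas} and $\tilde H^{\mathcal G}\sim H$.

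Finally, $F(y+2s)\le Ce^{-2s}F(y)$ when $y$ is bounded below. Hence $p_{\rm l}/[\Psi_+(u)F(y)]=O(u^{-1}\ln^2t)$, which tends to zero.

\subsection{Infinite density}

Let $\xi=-y\to\infty$. Since $\xi\le t$, we have $\mathcal G^{\rm in}_\xi\subset\mathcal G^{\rm in}_t$. It is enough to evaluate $F$ and $\tilde H$ on $\mathcal G_\xi^{\rm in}$ and to show that its complement is negligible.

On $\mathcal G_\xi^{\rm in}$ we have $r\sim\xi$, and the integral of the Gaussian over $r$ tends to one. For $n\sim z\xi^\gamma$, the probability of $B_n\le\xi^{1-2\eta}$ tends to one, and $J_n/n\to1/2$ in probability. By Lemma~\ref{clock} in Appendix~\ref{appB}, the sums over $n$ are dominated Riemann sums. In the notation of that appendix,
\begin{equation}\label{inlim}
\xi^{1-\gamma}F^{\mathcal G}\to\frac12\int_0^\infty f^{(z)}(1)\,dz=\frac1{2a\Gamma(\gamma)},\qquad
\xi^{-\gamma}\tilde H^{\mathcal G}\to\frac12\int_0^\infty z\mu(z)\,dz=\frac1{2a\Gamma(1+\gamma)} .
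\end{equation}

We split the complement into three parts.

(i) For $r>2\xi$, the Gaussian is at most $g_r(r/2)$. The sums $\sum_nv_n(r)$ and $\sum_nnw_n(r)$ are polynomially bounded, so this part is exponentially small.

(ii) For $r\le2\xi$, the terms with $n>\xi^{\gamma+\eta}$ are $O(\xi^{-\infty})$ by Lemma~\ref{clock}. So are the terms with $|y+2B_n+r|>\sqrt\xi\ln\xi$, by the Gaussian bound.

(iii) There remains $r\le2\xi$, $n\le\xi^{\gamma+\eta}$, and $B_n>\xi^{1-2\eta}$. Here the density of $B_n$ is at most $Cn\xi^{-(1+\alpha)(1-2\eta)}$. Integrating first over $B_n$ and then over $r$ gives $O(\xi^{2\gamma-\alpha-1+8\eta})$ for $F$, and $\xi$ times this bound for $\tilde H$. Both are negligible because $8\eta<\alpha-\gamma$.

This proves the first relation in Eq.~\eqref{Fas}. It also gives $F^{\mathcal G}\sim F$ and $\tilde H^{\mathcal G}\sim H$ on $\mathcal G_t^{\rm in}$.

To bound $p_{\rm l}$, split the integral in Eq.~\eqref{reduce} at $s=\xi/4$. By Eq.~\eqref{Fas}, it is at most
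\[
CF(y)\int_0^\xi\Psi_+(s)\,ds+C\Psi_+(\xi/4)\,\xi^\gamma\le CF(y)\,t^{1-\min(\alpha,1)}\ln t .
\]
Therefore $p_{\rm l}/[\Psi_+(u)F(y)]=O(t^{\gamma+2\eta-\min(\alpha,1)}\ln t)$, which tends to zero. The middle case of Eq.~\eqref{P} is proved.

\subsection{Gaussian far tail}

This subsection also holds for all $\alpha,\gamma>0$.

\emph{The range $0\le u=2t-x\le t^{1-\eta}$.} Here $y+2B-T=A+3B-u$. On $\mathcal G_t^{\rm out}$ we thus have $A+B\le2t^{1-\eta}$. Consequently $g_T$ may be replaced by $g_t$ in the last form of Eq.~\eqref{tilt}. Moreover, $w_n(T)\sim\omega_n\Psi_-(t)$ uniformly by Lemma~\ref{big}(b). We then remove the restrictions on $B$ and on the Gaussian argument, at a cost $O(t^{-\infty})$:
\begin{equation}\label{far1}
e^yp_{\rm d}=[1+o(1)]\,\Psi_-(t)\sum_{n\le\ln^2t}\omega_n\,\E\big[e^{-2B_n}g_t(u-A_n-3B_n)\big]+O(t^{-\infty}).
\end{equation}
Under the probability weight $\rho^{-n}e^{-2B_n}$, the variable $A_n+3B_n$ is a sum of $n$ independent terms with density
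\[
\frac{\psi_+(z)+\frac13e^{-2z/3}\psi_+(z/3)}{2\rho}\sim\frac{\psi_+(z)}{2\rho}.
\]
By Lemma~\ref{big}(b) and Lemma~\ref{smooth} in Appendix~\ref{appC}, the expectation in Eq.~\eqref{far1} is uniformly equivalent to
\[
\rho^n\Big[g_t(u)+\frac n{2\rho}\psi_+(u)\one_{u>\sqrt t}\Big].
\]
Summing over $n$ and using $e^{-y}g_t(u)=g_t(x)$ gives $P$.

For $p_{\rm r}$ and $p_{\rm l}$, we have $v_n(T)\le Ct^{-1-\gamma}\ln^2t$ and $\Psi_+(s)\le Ct^{1-\eta}(1+s)^{-1-\alpha}$ on the retained set. The unfinished flight thus adds one more summand with a tail of exponent $\alpha$. The upper bound in Lemma~\ref{smooth} gives $p_{\rm r}+p_{\rm l}=O(t^{-\eta}\ln^2t)P$.

\emph{The range $x=2kt$ with $k\ge1$.} Put $S=A+B$ and $Y=A-B$. Completing the square gives
\begin{equation}
\frac{g_T(x-Y)}{g_t(x)}=\sqrt{4\pi t}\;W\,g_T(2kS-Y),\qquad W=e^{-(k^2-k)A-(k^2+k)B}.
\end{equation}
We have $W\le e^{-2B}$ and $2kS-Y\ge S$. As in Lemma~\ref{prune}(b), the events $N>\ln^2t$ and $S>\sqrt t\ln t$ contribute $O(t^{-\infty})$ to $p/g_t(x)$, uniformly in $k$. On the remaining set, unfinished flights contribute $O(t^{-1/2-\gamma}\ln^3t)$.

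Hence, up to $o(1)$, the ratio $p/[\Psi_-(t)g_t(x)]$ equals
\[
\sum_{n\le\ln^2t}\omega_n\,\E\Big[W_n\,e^{-(2kS_n-Y_n)^2/4(t-S_n)};\ S_n\le\sqrt t\ln t\Big],
\]
where $W_n$ is $W$ evaluated at $(A_n,B_n)$. The $n$th expectation is at most $\rho(k)^n\le\rho^n$. For fixed $n$ it differs from $\rho(k)^n$ by $o(1)$, uniformly in $k$. Indeed, the difference is zero for $n=0$. For $n\ge1$, use bounded convergence when $k$ is bounded, and $\rho(k)\to0$ when $k\to\infty$.

We obtain $p=\Psi_-(t)g_t(x)[\Omega(k)+o(1)]$ uniformly in $k\ge1$. Since $\Omega\ge p_-^0$, and $\Omega$ is bounded below on compact sets, the last case of Eq.~\eqref{P} follows.

\section{Scaling analyses in the central part}\label{center}

Let $L_\zeta$ be the stable density with Fourier transform $e^{-\zeta aK|k|^\alpha}$. We use the standard facts
\begin{equation}\label{stable}
L_\zeta(x)\asymp\frac{\zeta}{(\zeta^{1/\alpha}+|x|)^{1+\alpha}},\qquad \ell_t=\int_0^\infty\mu(z)L_{zt^\gamma}\,dz,
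\end{equation}
and $L_\zeta(x)\sim\frac12\alpha c_+\zeta|x|^{-1-\alpha}$ for $|x|\gg\zeta^{1/\alpha}$. Since $\mu$ is positive and continuous on $[0,\infty)$, they imply
\begin{equation}\label{dom}
L_{zt^\gamma}\le Cz\,\ell_t\quad(z\ge1),\qquad \int_0^\infty e^{-cz}L_{zt^\gamma}\,dz\le C\ell_t .
\end{equation}
Let $h_n$ be the density of $Y_n$, with $h_0$ the point mass at zero. The local limit theorem and Lemma~\ref{big}(a) give $h_n\le CL_n$ for $n\ge1$. They also give $h_n/L_\zeta\to1$ as $n\to\infty$, uniformly on $\mathbb R$ and in $\zeta\in[n-1,n]$.

Let $x\le t^{1-\eta}$. By Lemma~\ref{prune}(a), we may retain only
\[
n\le t^{\gamma+\eta},\qquad |x-A+B|\le\sqrt t\ln t,\qquad A+B\le2t^{1-\eta}.
\]
On this set $T\sim t$ and $g_T(x-A+B)\sim g_t(x-A+B)$.

\subsection{Diffusing particles}

Fix a large integer $R$. By Lemma~\ref{clock}, $w_n(T)\sim t^{-\gamma}\mu(nt^{-\gamma})$ uniformly for $1\le n\le Rt^\gamma$. For all $n$ we have $w_n(T)\le Ct^{-\gamma}e^{-cnt^{-\gamma}}$.

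After these replacements, the restrictions can be removed from $\E g_t(x-Y_n)$. A large Gaussian argument costs $O(t^{-\infty})$. Otherwise $S_n>2t^{1-\eta}$ forces $\min(A_n,B_n)>b=t^{1-2\eta}$. This costs at most $Cn^2b^{-1-2\alpha}$, which is negligible as in Eq.~\eqref{twolong}.

The terms with $R<n\le Rt^\gamma$ therefore give
\begin{equation}\label{mainsum}
\int_{Rt^{-\gamma}}^R\mu(z)\,(L_{zt^\gamma}*g_t)(x)\,dz,
\end{equation}
with a relative error that vanishes when first $t\to\infty$ and then $R\to\infty$, and with an additive error $o(P)$.

By Eq.~\eqref{dom}, the terms with $n>Rt^\gamma$ are at most $CP\int_{R-1}^\infty ze^{-cz}dz$. The same bound holds for the omitted range $z>R$ of the integral.

For $n\le R$, put $\epsilon=\min(\alpha/4,\gamma)$. Lemma~\ref{smooth} gives $h_n*g_t\le C_RL_\zeta*g_t$ for every $1\le\zeta\le t^\epsilon$. Integrating over $\zeta$ yields $t^{-\gamma}h_n*g_t\le C_Rt^{-\epsilon}P$. The same argument controls the omitted range $z<Rt^{-\gamma}$. Hence $p_{\rm d}\sim P$ uniformly.

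\subsection{Flying particles}

On the retained set, $v_n(T)\le Ct^{-1}e^{-cnt^{-\gamma}}$. Thus
\[
p_{\rm r}+p_{\rm l}\le Ct^{\gamma-1}\,\chi*Q*g_t,\qquad \chi(s)=\Psi_+(|s|)\one_{|s|\le2t^{1-\eta}},\qquad Q=t^{-\gamma}\sum_{n\ge0}e^{-cnt^{-\gamma}}h_n .
\]
Equation~\eqref{stable} gives
\[
\chi\le C\int_1^{t^\gamma}\zeta^{1/\alpha-2}L_\zeta\,d\zeta+Ct^{1-\eta-\gamma}L_{t^\gamma}.
\]
The integral covers $|s|\le t^{\gamma/\alpha}$ through the values $\zeta\asymp(1+|s|)^\alpha$, and the last term covers larger $|s|$. For $1\le\zeta\le t^\gamma$, the bound $L_\zeta*h_n\le CL_{\zeta+n}$ and Eq.~\eqref{dom} give $L_\zeta*Q\le C\ell_t$. Therefore
\[
p_{\rm r}+p_{\rm l}\le C\big(t^{\gamma/\alpha-1}+t^{\gamma-1}\ln t+t^{-\eta}\big)P=o(P).
\]
This completes the proof of Theorem~\ref{main}.

\section{Complementarity among different scaling regimes}\label{comp}

\emph{Center.} By Eq.~\eqref{stable}, $\ell_t(x)\sim\frac12\alpha\lambda t^\gamma|x|^{-1-\alpha}$ for $|x|\gg t^{\gamma/\alpha}$. If $\alpha\le2\gamma$, the same is true of $g_t*\ell_t$. If $\alpha>2\gamma$, Lemma~\ref{smooth} gives
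\begin{equation}\label{gausspower}
p(x,t)\sim g_t(x)+\tfrac12\alpha\lambda\, t^\gamma|x|^{-1-\alpha}\one_{|x|>\sqrt t},\qquad|x|\le t^{1-\eta}.
\end{equation}
The Gaussian then gives way to the power law at $x^2\sim2(\alpha-2\gamma)t\ln t$.

For $\alpha<\min(1,2\gamma)$, the Brownian motion cuts off the divergence of $\ell_t$ at the origin. Fourier inversion and $E_\gamma(-z)\sim1/[\Gamma(1-\gamma)z]$ give
\begin{equation}
p(0,t)\sim\frac{\Gamma(\frac{1-\alpha}2)}{2\pi K\Gamma(1-\gamma)}\,t^{-\gamma-(1-\alpha)/2}.
\end{equation}

\emph{Inside the front.} Equations~\eqref{P} and \eqref{Fas} give
\begin{equation}\label{ID}
p(x,t)\sim\frac\lambda2\,|x|^{-1-\alpha}(t-|x|)^{\gamma-1}\big[\alpha(t-|x|)+\gamma|x|\big].
\end{equation}
This is the infinite density of Ref.~\cite{WCD}. It holds whenever $t-|x|\to\infty$ and $|x|\gg\max(t^{\gamma/\alpha},\sqrt{t\ln t}\,\one_{\alpha>2\gamma})$.

\emph{At the front.} For bounded $y$ we have $p\sim\Psi_+(t)F(y)$. The divergence of Eq.~\eqref{ID} is thus cut off in a layer of fixed width, whose shape depends on the full sojourn densities. The accumulation $(t-|x|)^{\gamma-1}$ is the renewal density of the Brownian sojourns that precede a final long flight. It persists for $p_+^0=0$, when the atoms are absent. The probability of lying beyond the front is asymptotic to $2\Psi_+(t)\int_0^\infty F(y)\,dy$.

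\emph{Beyond the front.} For $y\to+\infty$ and $u=2t-|x|>t^{1-\eta}$,
\begin{equation}\label{twobig}
p(x,t)\sim\frac{e^{-y}}{2(1-\rho)^2}\Big[(p_-^0+\rho p_+^0)\,\psi_-(y)\Psi_+(u)+\psi_+(u)\Psi_-(y)\Big].
\end{equation}
The two terms describe the two orders of a flight of duration about $u$ and a Brownian sojourn of duration about $y$. During the latter, the particle covers a distance about $2y$. Points at equal distances on the two sides of the front are therefore reached with flights of the same duration.

As $u$ decreases, Eq.~\eqref{twobig} joins the last line of Eq.~\eqref{P}. In the original units, $-t^{-1}\ln p(zt,t)$ converges to
\begin{equation}
I(z)=\begin{cases}0,&|z|\le v_0,\\ v_0(|z|-v_0)/D,&v_0\le|z|\le2v_0,\\ z^2/4D,&|z|\ge2v_0 .\end{cases}
\end{equation}

\section{Ensemble averages}\label{mom}

Write $m_q=\langle|x(t)|^q\rangle$, including the atoms, and define
\[
G_q=\frac{2^q\Gamma(\frac{q+1}2)}{\sqrt\pi},\qquad M_q=\frac{\lambda q\,\Gamma(q-\alpha)\Gamma(1+\gamma)}{\Gamma(q-\alpha+\gamma+1)},\qquad D_\sigma=\frac1{K\Gamma(1-\gamma)\Gamma(\sigma)\cos(\pi\sigma/2)} .
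\]

\begin{theorem}\label{moments}
Assume Eq.~\eqref{range}. In (i)--(iv), $q>-1$ is fixed.

(i) If $\alpha>2\gamma$, then $m_q\sim G_qt^{q/2}+\one_{q>\alpha}M_qt^{q+\gamma-\alpha}$.

(ii) If $\alpha\le2\gamma$, then $m_q\sim M_qt^{q+\gamma-\alpha}$ for $q>\alpha$, and $m_\alpha\sim\lambda(\alpha-\gamma)t^\gamma\ln t$.

(iii) If $\alpha=2\gamma$ and $q<\alpha$, then $m_q\sim t^{q/2}\int|z|^q(g_1*\ell_1)(z)\,dz$.

(iv) If $\alpha<2\gamma$ and $|q|<\alpha$, then $m_q\sim t^{q\gamma/\alpha}\int|z|^q\ell_1(z)\,dz$. If also $\alpha<1$, then
\[
m_{-\alpha}\sim\Big(\frac\gamma\alpha-\frac12\Big)D_\alpha\, t^{-\gamma}\ln t,\qquad
m_{-\sigma}\sim\frac12\Gamma\Big(\frac{\sigma-\alpha}2\Big)D_\sigma\,t^{-\gamma-(\sigma-\alpha)/2}\quad(\alpha<\sigma<1).
\]

(v) If $q\to\infty$ with $q/t\to0$, then $m_q\sim M_qt^{q+\gamma-\alpha}$. If $q/t\to k\in(0,1)$, then $m_q\sim t^q\Psi_+(t)[p_+^0+2\hat F(k)]$, with $\hat F$ given by Eq.~\eqref{Fhat}.
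\end{theorem}

\begin{proof}
Theorem~\ref{main} gives $p\le Ct^{-\alpha}\min(1,e^{-y})$ for $|y|\le t/2$, and $p\le Ce^{-y}$ holds everywhere. Hence the atoms and the region $|x|>t-R$ contribute $O_R(t^{q-\alpha})$. Since $|x|^q\le t^qe^{qy/t}$ for $q\ge0$, this bound is uniform for $0\le q/t\le k'<1$.

On $t^{1-\eta}<|x|<t-R$, Eq.~\eqref{ID} has an arbitrarily small relative error when $R$ and $t$ are large. Its right-hand side is $-\frac\lambda2\partial_x[x^{-\alpha}(t-x)^\gamma]$ for $x>0$. For $q>\alpha$, integration by parts shows that its $q$th moment is $M_qt^{q+\gamma-\alpha}$.

For (i), add the central contribution from Eq.~\eqref{gausspower}. When $q\le\alpha$, all power-law parts together are $O(t^{\gamma+(q-\alpha)/2}\ln t)=o(t^{q/2})$.

For (ii) with $q>\alpha$, the center contributes only $O(t^{\gamma+(1-\eta)(q-\alpha)})$. For $q=\alpha$, integrate $\alpha\lambda t^\gamma/x$ over $t^{\gamma/\alpha}\ll x\ll t$. The two end ranges are $o(t^\gamma\ln t)$.

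Now let $q<\alpha\le2\gamma$. The region $|x|>t^{1-\eta}$ contributes $O(t^{\gamma+(1-\eta)(q-\alpha)})=o(t^{q\gamma/\alpha})$, both to $m_q$ and to the $q$th moment of $g_t*\ell_t$. The latter moment is at least $ct^{q\gamma/\alpha}$, so it is equivalent to $m_q$. Scaling gives (iii), and uniform integrability gives (iv) for $q\ge0$. For $0<\sigma<1$, Parseval's identity gives
\[
m_{-\sigma}\sim\frac1{\Gamma(\sigma)\cos(\pi\sigma/2)}\int_0^\infty k^{\sigma-1}e^{-k^2t}E_\gamma(-Kk^\alpha t^\gamma)\,dk .
\]
Rescale $k$ by $t^{-\gamma/\alpha}$ if $\sigma<\alpha$, and by $t^{-1/2}$ if $\sigma>\alpha$. Dominated convergence applies because $0\le E_\gamma(-z)\le C/(1+z)$. For $\sigma=\alpha$, the range between these two scales gives the logarithm. This proves (iv).

For the first part of (v), note that $M_qt^{q+\gamma-\alpha}\asymp t^{q-\alpha}(t/q)^\gamma\gg t^{q-\alpha}$. The center contributes at most $t^{(1-\eta)q}$, so the first two paragraphs prove the claim. For the second part, $|y|>t/2$ contributes $t^qO(t^{-\infty})$. On $|y|\le t/2$, use $(1+y/t)^q\to e^{ky}$, $p/\Psi_+(t)\to F(y)$, and dominated convergence. The atoms add $p_+^0t^q\Psi_+(t)$.
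\end{proof}

For $q>0$, the exponents agree with the bilinear spectrum of Ref.~\cite{WCD}, where the integral in (iv) is evaluated in closed form. Two amplitudes in its arXiv version need correction. The ballistic amplitude printed there is $M_q/2$, which counts only one half-line. The Gaussian amplitude is also used there on the line $\alpha=2\gamma$, where it must be replaced by (iii).

For $\alpha<\min(1,2\gamma)$, all three scalings appear in one spectrum:
\begin{equation}
q\nu(q)=\max\Big\{\frac{q+\alpha}2-\gamma,\ \frac{q\gamma}\alpha,\ q+\gamma-\alpha\Big\},\qquad q>-1 .
\end{equation}
Its kinks are at $q=\pm\alpha$, and each carries a logarithmic factor.

\section{Summary}\label{sum}

We have proved that the propagator of the two-state process is given by Eq.~\eqref{P}, with a relative error that vanishes uniformly in space. The formula contains the known central and ballistic forms and describes their crossovers. It removes their divergences at the origin and at the front. Beyond the front, one long flight and one long Brownian sojourn produce an exponential regime, followed by a Gaussian tail. The formula also determines every finite absolute moment of fixed order. The infinite density continues to give the high moments for $q=o(t)$, and the boundary layer takes over when $q/t\to k\in(0,1)$.

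We assumed bounded sojourn densities with pure power-law tails, and we obtained no rate of convergence. For exponents outside Eq.~\eqref{range}, only the region beyond the front is covered. If the particle always starts with a flight, uniformity is proved on $|x|\le Rt$ for every fixed $R$.

\appendix

\section{Local big-jump estimates}\label{appA}

We use Gnedenko's local limit theorem \cite{IL}. It states that if independent, identically distributed summands have a bounded density and their normalized sums converge to a stable law, then the normalized densities converge uniformly. The next lemma is a density version of known estimates \cite{Doney,DDS}. Its proof uses the Fuk--Nagaev truncation \cite{Nagaev}.

\begin{lemma}\label{big}
Let $h$ be a bounded probability density with $h(x)\sim c x^{-1-\beta}$ as $x\to+\infty$, where $\beta>0$.

(a) Suppose that $h$ is even with $\beta<2$, or supported on $(0,\infty)$ with $\beta<1$. Then $h^{*n}(x)\le Cn(n^{1/\beta}+|x|)^{-1-\beta}$, and $h^{*n}(x)\sim nh(x)$ uniformly as $xn^{-1/\beta}\to\infty$.

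(b) Suppose that $h$ is supported on $(0,\infty)$, with survival function $\bar h$, and let $0<\theta<\min(\beta,1)$. Then, as $x\to\infty$, $h^{*n}(x)\sim nh(x)$ and $(h^{*n}*\bar h)(x)\sim\bar h(x)$ uniformly for $1\le n\le x^\theta$.
\end{lemma}

\begin{proof}
Let $X_i$ be independent with density $h$, and let $\Sigma_n$ be their partial sums. Put $b=\delta x$ with a small fixed $\delta$. The configurations with $\max|X_i|>b$ contribute
\[
n\,\E\big[h(x-\Sigma_{n-1});\ |x-\Sigma_{n-1}|>\max(b,|X_1|,\dots,|X_{n-1}|)\big].
\]
In both asymptotic regimes, $\Sigma_{n-1}/x$ and $\max|X_i|/x$ tend to zero in probability. The integrand is at most $C_\delta h(x)$, so this contribution is equivalent to $nh(x)$.

For the other configurations we have $n\ge2$. Split the sum into two blocks of nearly equal size. One block has sum at least $x/2$. The density of the other is at most $Cn^{-1/\beta}$ in (a), by Gnedenko's theorem, and at most $C$ in (b).

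Put $\beta'=\beta$ in (a), and choose $\theta<\beta'<\min(\beta,1)$ in (b). For $s>0$,
\[
\E[e^{sX_1};|X_1|\le b]\le1+Ce^{sb}b^{-\beta'} .
\]
This follows from $\cosh sX\le1+e^{sb}X^2/b^2$ in the even case, and from $e^{sX}\le1+e^{sb}X/b$ in the one-sided case. Choose $e^{sb}=b^{\beta'}/n$. Markov's inequality bounds the probability of the large block by $C(nb^{-\beta'})^{1/2\delta}$. For small $\delta$, the resulting density is $o(nx^{-1-\beta})$. This proves both relations $h^{*n}\sim nh$. The upper bound in (a) follows on combining them with $\sup h^{*n}\le Cn^{-1/\beta}$.

Finally, $(h^{*n}*\bar h)(x)=\E[\bar h(x-\Sigma_n);\Sigma_n\le x]$. The part $\Sigma_n\le x/2$ is equivalent to $\bar h(x)$ by bounded convergence. The rest is at most $Cnx^{-1-\beta}\int_0^x\bar h=o(\bar h(x))$.
\end{proof}

\section{The Brownian clock}\label{appB}

Let $\gamma<1$, and let $f^{(z)}$ be the one-sided stable density with Laplace transform $e^{-zas^\gamma}$. The inverse stable subordinator at time one has density \cite{MS}
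\[
\mu(z)=c_-\int_0^1f^{(z)}(r)(1-r)^{-\gamma}\,dr .
\]
It is positive and continuous on $[0,\infty)$, with $\mu(0)=c_-$ and Laplace transform $E_\gamma(-s/a)$. This transform, together with $\int_0^\infty e^{-zas^\gamma}dz=1/(as^\gamma)$, evaluates the integrals in Eq.~\eqref{inlim}.

\begin{lemma}\label{clock}
For all $n\ge0$ and $r>0$,
\[
(1+r)v_n(r)+(1+r)^\gamma w_n(r)\le Ce^{-cn(1+r)^{-\gamma}} .
\]
If $r\to\infty$ and $nr^{-\gamma}\to z$ with $n\ge1$, then $r^\gamma w_n(r)\to\mu(z)$ for $z\ge0$, and $rv_n(r)\to f^{(z)}(1)$ for $z>0$. In particular, $\mu(z)\le Ce^{-cz}$.
\end{lemma}

\begin{proof}
Lemma~\ref{big}(a) gives $f_n(r)\le C/(n^{1/\gamma}+r)$. This proves the bound on $f_n$ for $n\le(1+r)^\gamma$. For larger $n$, use
\[
f_n(r)\le[1-\Psi_-(r)]^{\lfloor n/2\rfloor}\sup f_{\lceil n/2\rceil}.
\]
The bound on $\pi_n$ then follows from
\[
\pi_n(r)\le\Psi_-(r/2)[1-\Psi_-(r)]^n+\sup_{[r/2,r]}f_n\int_0^r\Psi_-(s)\,ds .
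\]
For $z>0$, the limits follow from Gnedenko's theorem and dominated convergence in $\pi_n=f_n*\Psi_-$. For $z=0$, the last paragraph of the proof of Lemma~\ref{big} applies, since $nr^{-\gamma}\to0$.
\end{proof}

\section{Gaussian smoothing of a power-law tail}\label{appC}

\begin{lemma}\label{smooth}
Let $\alpha,\epsilon>0$, $c\le\zeta\le t^{\alpha/2-\epsilon}$, and $\delta=\sqrt t/\ln^2t$. Suppose that $Z$, whose law may depend on $t$, has a density at most $C\zeta|z|^{-1-\alpha}$ on $|z|\ge\delta$. Then, uniformly in $x\ge0$ as $t\to\infty$,
\[
\E g_t(x-Z)\le C'\big[g_t(x)+\zeta x^{-1-\alpha}\one_{x>\sqrt t}\big].
\]
If the density is equivalent to $\zeta z^{-1-\alpha}$ uniformly for $z\ge\sqrt t$, then $\E g_t(x-Z)$ is uniformly equivalent to the bracket.
\end{lemma}

\begin{proof}
We have $\Pr(|Z|>\delta)=O(t^{-\epsilon/2})$. For $x\le\sqrt t\ln t$, the event $|Z|\le\delta$ contributes $[1+o(1)]g_t(x)$. For larger $x$, both its contribution and $g_t(x)$ are at most $g_t(x/2)=o(x^{-1-\alpha})$.

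If $x\le\sqrt{\epsilon t\ln t}$, then $g_t(x)\ge ct^{-1/2-\epsilon/4}$. The event $|Z|>\delta$ and the second term in the bracket are then both negligible against $g_t(x)$.

If $x>\sqrt{\epsilon t\ln t}$, the event $\{|Z|>\delta,\ |x-Z|>x/2\}$ contributes at most
\[
C\zeta\delta^{-1-\alpha}e^{-x^2/16t}=o(\zeta x^{-1-\alpha}).
\]
The event $|x-Z|\le x/2$ contributes $O(\zeta x^{-1-\alpha})$. Under the additional hypothesis it contributes $[1+o(1)]\zeta x^{-1-\alpha}$, because $x\gg\sqrt t$.
\end{proof}

\end{document}
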